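# The Neumann back-projection formula in the plane follows from Radon's inversion formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dreier and Haltmeier showed that back-projecting the Neumann trace of a planar wave from the boundary of a convex domain returns the initial datum, up to an explicit integral operator. We give a short, direct proof. In polar coordinates about the reconstruction point, the back-projection involves only the radial derivative of the datum, and we integrate by parts once. The boundary term is Radon's inversion formula for the indicator function of the domain. The remaining term is the error operator.

## 1. Introduction

For $f\in C_c^\infty(\mathbb R^2)$, let $u$ solve
$$u_{tt}=\Delta u\ \text{ in }\mathbb R^2\times(0,\infty),\qquad u(\cdot,0)=f,\quad u_t(\cdot,0)=0 .$$
The Radon and Hilbert transforms are
$$Rg(\theta,s)=\int_{\mathbb R} g(s\theta+a\theta^\perp)\,da,\qquad H\varphi(s)=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{\varphi(p)}{s-p}\,dp .$$
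On functions of $(\theta,s)\in S^1\times\mathbb R$, the operator $H$ acts in $s$.

Let $\Omega\subset\mathbb R^2$ be a bounded convex domain with smooth boundary and outer unit normal $\nu$. Put $h=HR\chi_\Omega$. For $f\in C_c^\infty(\Omega)$ and $x\in\Omega$, define
$$Bf(x)=\frac1\pi\int_{\partial\Omega}\int_{|x-y|}^\infty\frac{\partial_\nu u(y,t)}{\sqrt{t^2-|x-y|^2}}\,dt\,d\sigma(y),$$
$$Kf(x)=\frac1{8\pi}\int_\Omega \frac{f(z)}{|z-x|}\,(\partial_s^2h)\Big(\frac{z-x}{|z-x|},\frac{|z|^2-|x|^2}{2|z-x|}\Big)\,dz .$$

**Theorem** (Dreier–Haltmeier [1, Theorem 3.1]). *For every such $\Omega$, every $f\in C_c^\infty(\Omega)$ and every $x\in\Omega$,*
$$f(x)=Bf(x)-Kf(x).$$

**The constant.** The 2019 preprint of [1] prints the error term with coefficient $+1/(8\pi^2)$ in place of $-1/(8\pi)$. This is a slip of sign and normalization. The same authors have the factor $1/(8\pi)$ in [2, Theorem 3.1] and the minus sign in [3, §1.2]. Section 5 shows that the coefficient stated here is the only one for which the theorem holds.

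### Previous work

Formulas with such an error operator were first found for Dirichlet data. They are due to Natterer [4] in $\mathbb R^3$, and to Haltmeier in the plane [5] and in all dimensions [6]. The operator $K$ comes from [5], where it is shown to vanish for ellipses. Agranovsky and Kunyansky [7] proved the converse. The Neumann formula was extended to all dimensions in [2] and to finite time intervals in [3].

The proofs of the theorem known to me are those in [1] and [2]. Both follow the scheme of [5]:

1. Introduce a second wave $w$ with an arbitrary test function as initial velocity. Use Green's identity to reduce the problem to computing $\int_\Omega\int_0^\infty\Delta(uw)\,dt\,dx$.
2. Express $\int_0^\infty uw\,dt$ through two circular means and a logarithmic kernel.
3. Approximate the logarithm, pass to the Radon transform, and cancel the additional logarithmic terms.
4. Move the operator $(\nabla_x+\nabla_y)^2$ onto the resulting kernel, and remove the test function.

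### What is new

The contribution is the proof, which computes $Bf(x)$ directly at one point. It needs no second wave, Green's identity, circular means or logarithmic kernels. It rests on two observations.

* On the hyperboloids $t^2=|y-x|^2+b^2$, Poisson's kernel depends on the detector position $y$ only through a linear function. Integrating in $y$ *before* integrating in time therefore leaves a product of two Fresnel integrals.
* The terms $f(x)$ and $Kf(x)$ come from a single integration by parts along rays from $x$. The coefficient of $f(x)$ is $\chi_\Omega(x)=1$, by Radon's inversion formula.

Some ingredients are shared with earlier work. The fact that $|y-z|^2-|y-x|^2$ is affine in $y$ is also how the Radon transform enters [1, 5]. Mollifiers are used in [2]. Lemma 2 below is a pointwise counterpart, with a smooth weight, of Lemma 2.2 in [1] and [5]. We prove it from scratch and use no result of [1]–[7].

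## 2. Preliminaries

**Poisson's formula** [9, §2.4]. We have $u=\partial_tv$, where $v$ is the smooth function
$$v(y,t)=\frac1{2\pi}\int_{\mathbb R^2} f(z)\,\big(t^2-|y-z|^2\big)_+^{-1/2}\,dz. \tag{1}$$
Here $q_+^{\gamma}$ means $q^\gamma$ for $q>0$ and $0$ otherwise. Differentiating (1) for large $t$ gives $u(y,t)=O(t^{-2})$, locally uniformly in $y$.

**Fourier transforms.** We use $\hat\varphi(\lambda)=\int e^{-i\lambda s}\varphi(s)\,ds$, so that $H$ has multiplier $-i\operatorname{sgn}\lambda$. For $g\in C_c^\infty(\mathbb R^2)$, the Fourier transform of $Rg(\theta,\cdot)$ is $\hat g(\lambda\theta)$, by Fubini's theorem. This gives $R(\partial_jg)=\theta_j\partial_sRg$. It also gives Radon's inversion formula at the origin:
$$\int_{S^1}\partial_sHRg(\theta,0)\,d\theta=\frac1{2\pi}\int_{S^1}\int_{\mathbb R}|\lambda|\,\hat g(\lambda\theta)\,d\lambda\,d\theta=\frac1\pi\int_{\mathbb R^2}\hat g=4\pi g(0). \tag{2}$$

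**The operator $K$ is well defined** (cf. [5, Remark 1.3]). Let
$$Z=\{(\theta,\theta\cdot y):\theta\in S^1,\ y\in\Omega\}$$
be the open set of lines meeting $\Omega$. By convexity, each such line crosses $\partial\Omega$ transversally at exactly two points. So $\ell=R\chi_\Omega$ is smooth on $Z$, by the implicit function theorem.

It follows that $h=H\ell$ is smooth on $Z$. Indeed, if $\psi\in C_c^\infty(Z)$ equals $1$ near a given point, then near that point
$$h(\theta,s)=H(\psi\ell)(\theta,s)+\frac1\pi\int_\Omega\frac{1-\psi(\theta,\theta\cdot y)}{s-\theta\cdot y}\,dy,$$
and both terms are smooth there.

In polar coordinates $z=x+r\theta$, the definition of $K$ reads
$$Kf(x)=\frac1{8\pi}\int_{S^1}\int_0^\infty f(x+r\theta)\,\partial_s^2h\big(\theta,\theta\cdot x+\tfrac r2\big)\,dr\,d\theta. \tag{3}$$
If $x+r\theta\in\operatorname{supp}f$, then the midpoint $x+r\theta/2$ lies in $\Omega$. Thus (3) involves $h$ only on a compact subset of $Z$.

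## 3. Proof of the theorem

**Lemma 1.** *For $\varphi\in C_c^\infty(\mathbb R)$ and $T>0$, let*
$$J_T\varphi(s)=\int_0^T\!\!\int_0^\infty\varphi'(s+a^2-b^2)\,da\,db .$$
*Then $|J_T\varphi(s)|\le C\|\hat\varphi\|_{L^1}$ with an absolute constant $C$, and $J_T\varphi(s)\to-\frac\pi4H\varphi(s)$ as $T\to\infty$.*

*Proof.* Since $\varphi$ has compact support, the $a$-integral may be stopped at any sufficiently large $S\ge T$. By Fourier inversion,
$$J_T\varphi(s)=\frac1{2\pi}\int_{\mathbb R}\hat\varphi(\lambda)e^{i\lambda s}\Big[i\lambda\int_0^Se^{i\lambda a^2}da\int_0^Te^{-i\lambda b^2}db\Big]d\lambda .$$
The Fresnel integrals $\int_0^Ne^{\pm ia^2}da$ are bounded in $N$ and tend to $\frac{\sqrt\pi}2e^{\pm i\pi/4}$. Rescaling $a$ and $b$ by $|\lambda|^{1/2}$ shows that the bracket is uniformly bounded and tends to $\frac{i\pi}4\operatorname{sgn}\lambda$. The bound follows, and dominated convergence gives the limit. ∎

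For $y\ne0$, write $\tau=\sqrt{|y|^2+b^2}$ and define
$$Af(y)=\int_{|y|}^\infty\frac{u(y,t)}{\sqrt{t^2-|y|^2}}\,dt=\int_0^\infty\frac{u(y,\tau)}{\tau}\,db. \tag{4}$$
The last integrand is $O((1+b)^{-3})$, locally uniformly in $y\neq0$. In particular, $Af$ is continuous on $\mathbb R^2\setminus\{0\}$.

**Lemma 2.** *For $f\in C_c^\infty(\mathbb R^2)$ and $g\in C_c^\infty(\mathbb R^2\setminus\{0\})$,*
$$\int_{\mathbb R^2}g\,Af\,dy=\frac14\int_{S^1}\int_0^\infty f(r\theta)\,HRg\big(\theta,\tfrac r2\big)\,dr\,d\theta .$$

*Proof.* Put $\varphi_\theta=Rg(\theta,\cdot)$ and $V(b)=\int g(y)\,v(y,\tau)\,dy$. Since $\partial_b\tau=b/\tau$, formula (4) gives
$$\int_{\mathbb R^2} g\,Af\,dy=\int_0^\infty V'(b)\,\frac{db}b .$$

For $z=r\theta$ we have $\tau^2-|y-z|^2=b^2-r^2+2r\,\theta\cdot y$. Insert (1) into $V$, integrate first along the lines $\theta\cdot y=s$, and substitute $a^2=b^2-r^2+2rs$:
$$\begin{aligned}
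V(b)&=\frac1{2\pi}\int_{S^1}\int_0^\infty f(r\theta)\int_{\mathbb R}\varphi_\theta(s)\,(b^2-r^2+2rs)_+^{-1/2}\,ds\;r\,dr\,d\theta\\
&=\frac1{2\pi}\int_{S^1}\int_0^\infty f(r\theta)\int_0^\infty\varphi_\theta\Big(\frac r2+\frac{a^2-b^2}{2r}\Big)\,da\,dr\,d\theta .
\end{aligned}$$
Fubini's theorem applies because (1), with $|f|$ in place of $f$, is at most $t\|f\|_\infty$.

Applying $b^{-1}\partial_b$ to the innermost integral gives
$$-\frac1r\int_0^\infty\varphi_\theta'\Big(\frac r2+\frac{a^2-b^2}{2r}\Big)\,da .$$
If $g$ is supported in $|y|\le L$, then $a^2$ is confined here to an interval of length $4Lr$. Hence $a$ is confined to an interval of length at most $2\sqrt{Lr}$. The expression is therefore $O(r^{-1/2})$, uniformly in $b$ and $\theta$, and this bound is integrable against $|f(r\theta)|\,dr\,d\theta$.

We may thus differentiate under the outer integrals and then integrate in $b$ under them. Rescaling $a$ and $b$ by $\sqrt{2r}$, we obtain
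$$\int_0^TV'(b)\,\frac{db}b=-\frac1\pi\int_{S^1}\int_0^\infty f(r\theta)\,\big(J_{T/\sqrt{2r}}\,\varphi_\theta\big)\big(\tfrac r2\big)\,dr\,d\theta .$$
The norms $\|\hat\varphi_\theta\|_{L^1}=\int|\hat g(\lambda\theta)|\,d\lambda$ are bounded in $\theta$. Let $T\to\infty$, using Lemma 1 and dominated convergence. ∎

*Proof of the theorem.* Both $Bf(x)$ and (3) are unchanged when $\Omega$, $f$ and $x$ are translated together, so assume $x=0$. The wave with initial data $(\partial_jf,0)$ is $\partial_ju$. Hence
$$Bf(0)=\frac1\pi\int_{\partial\Omega}\nu\cdot W\,d\sigma,\qquad W=\big(A(\partial_1f),\,A(\partial_2f)\big).$$

Let $\eta_\varepsilon$ be a standard radial mollifier supported in $|y|\le\varepsilon<\operatorname{dist}(0,\partial\Omega)$. Put $\chi_\varepsilon=\chi_\Omega*\eta_\varepsilon$ and $h_\varepsilon=HR\chi_\varepsilon$. Then $\chi_\varepsilon=1$ near $0$, and $HR(\partial_j\chi_\varepsilon)=\theta_j\partial_sh_\varepsilon$.

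Apply Lemma 2 to the pairs $(\partial_jf,\partial_j\chi_\varepsilon)$ and sum over $j$. Since $\theta\cdot\nabla f(r\theta)=\partial_r[f(r\theta)]$, we can integrate by parts in $r$:
$$\begin{aligned}
-\frac1\pi\int_{\mathbb R^2}\nabla\chi_\varepsilon\cdot W\,dy
&=-\frac1{4\pi}\int_{S^1}\int_0^\infty\partial_r[f(r\theta)]\;\partial_sh_\varepsilon\big(\theta,\tfrac r2\big)\,dr\,d\theta\\
&=\frac{f(0)}{4\pi}\int_{S^1}\partial_sh_\varepsilon(\theta,0)\,d\theta
+\frac1{8\pi}\int_{S^1}\int_0^\infty f(r\theta)\,\partial_s^2h_\varepsilon\big(\theta,\tfrac r2\big)\,dr\,d\theta .
\end{aligned}\tag{5}$$
By (2), the first term in the last line equals $f(0)\chi_\varepsilon(0)=f(0)$.

Now let $\varepsilon\to0$. We have $-\nabla\chi_\varepsilon=(\nu\,d\sigma)*\eta_\varepsilon$, and $W$ is continuous near $\partial\Omega$. So the left side of (5) tends to $Bf(0)$.

Also, $h_\varepsilon$ is the convolution in $s$ of $h$ with the one-dimensional mollifier $R\eta_\varepsilon$. Hence $\partial_s^2h_\varepsilon\to\partial_s^2h$ uniformly on compact subsets of $Z$. By (3), the last term of (5) tends to $Kf(0)$. Therefore $Bf(0)=f(0)+Kf(0)$. ∎

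## 4. Ellipses and mixed data

The two exact formulas of [1], Theorems 3.3 and 3.4 there, follow quickly. In [1] the second is deduced with the help of two inversion formulas from [8]. Here Lemma 2 suffices.

**Corollary.** *Let $f\in C_c^\infty(\Omega)$ and $x\in\Omega$. If $\partial\Omega$ is an ellipse, then $f(x)=Bf(x)$. If $\Omega$ is a disc, then for all real $\alpha$ and $\beta\ne0$,*
$$f(x)=\frac1{\beta\pi}\int_{\partial\Omega}\int_{|x-y|}^\infty\frac{\alpha u(y,t)+\beta\,\partial_\nu u(y,t)}{\sqrt{t^2-|x-y|^2}}\,dt\,d\sigma(y).$$

*Proof.* Let $\Omega$ be the image of the unit disc under $y\mapsto c+My$, and put $m=|M^{\mathsf T}\theta|$. Then
$$R\chi_\Omega(\theta,s)=2|\det M|\,m^{-2}\big(m^2-(s-\theta\cdot c)^2\big)_+^{1/2}.$$
The Hilbert transform of $(m^2-s^2)_+^{1/2}$ equals $s$ for $|s|<m$ (see [10]). Hence
$$h(\theta,s)=2|\det M|\,m^{-2}(s-\theta\cdot c)\quad\text{on }Z. \tag{6}$$
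This is affine in $s$, so $K=0$.

Now let $\Omega=D_\rho$ be the disc of radius $\rho$ about $c$, and assume $x=0$. It remains to show that $\int_{\partial D_\rho}Af\,d\sigma=0$. For a disc, (6) equals $2(s-\theta\cdot c)$, whatever the radius. So for $\rho'>\rho$, the function $g=\chi_{D_{\rho'}\setminus D_\rho}*\eta_\varepsilon$ satisfies
$$HRg(\theta,s)=0\quad\text{for }|s-\theta\cdot c|<\rho-\varepsilon .$$
For small $\varepsilon$, Lemma 2 gives $\int g\,Af=0$. Letting $\varepsilon\to0$ yields $\int_{D_{\rho'}\setminus D_\rho}Af=0$. Divide by $\rho'-\rho$ and let $\rho'\downarrow\rho$. ∎

## 5. The coefficient of the error term is forced

It suffices to give one example with $Kf(x)\ne0$. Round the corners of the square $(-1,1)^2$ symmetrically, to obtain a smooth convex domain $\Omega$ containing $(-1,1)\times(-\frac12,\frac12)$. The function $\ell=R\chi_\Omega(e_1,\cdot)$ is even and nonincreasing in $|s|$. It is at least $1$ on $(-1,1)$ and vanishes elsewhere. For $0<s<1$, therefore,
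$$\pi h(e_1,s)=\int_0^\infty\frac{\ell(s-p)-\ell(s+p)}p\,dp\ \ge\ \int_{1-s}^1\frac{dp}p=\log\frac1{1-s}.$$
Thus $h(e_1,\cdot)$ is unbounded on $(0,1)$, and so it is not affine there. Choose $s_0\in(0,1)$ with $\partial_s^2h(e_1,s_0)\ne0$.

For small $\delta>0$, take $x=(s_0-\delta)e_1$, and let $f\ge0$ be a sufficiently narrow bump at $(s_0+\delta)e_1$. Then $Kf(x)\ne0$. Consequently $-1/(8\pi)$ cannot be replaced by any other coefficient, including the one printed in the preprint of [1].
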